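\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A central limit theorem for the number of real roots of random polynomials with heavy-tailed coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the number of real roots of a polynomial of degree $n$ with independent identically distributed coefficients. We assume only that the coefficients are nondegenerate and have a finite absolute moment of some positive order. We prove that the mean and the variance are of order $\log n$, and that the number of roots is asymptotically normal with error $(\log n)^{-1/2+o(1)}$. Maslova's central limit theorem of 1974 required a moment of order greater than two. For coefficients attracted to a strictly stable law we also find the exact asymptotics of the variance. The proof uses integration by parts, anti-concentration on a random scale, and a parity argument.
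\end{abstract}

\section{Introduction}

Fix a real random variable $\xi$ which is not a.s.\ constant, and let $\xi_0,\xi_1,\ldots$ be independent with the law of $\xi$. The random function
$$P_n(x):=\xi_0+\xi_1x+\ldots+\xi_nx^n$$
is called a {\it Kac polynomial}. Write $N_n$ for the number of its real roots, counted with multiplicities. All root counts of the zero polynomial are taken to be $0$.

The mean of $N_n$ is understood in considerable generality. Kac \cite{Kac} proved that $\E N_n\sim(2/\pi)\log n$ for standard normal $\xi$. Logan and Shepp \cite{LS} found the corresponding constant for symmetric stable laws, and Ibragimov and Maslova \cite{IM1,IM2} passed to domains of attraction of normal and stable laws. Shepp conjectured that $\E N_n$ is always of order $\log n$. The upper bound was proved by S\"oze \cite{So2}. The lower bound was refuted by Zaporozhets \cite{Zap}, who constructed a law with extremely heavy tails for which $\sup_n\E N_n<\infty$.

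Much less is known about fluctuations. Under the assumptions $\PP\{\xi=0\}=0$, $\E\xi=0$ and $\E|\xi|^{2+\delta}<\infty$ for some $\delta>0$, Maslova \cite{Ma1,Ma2} proved that
\begin{equation}\label{mas}
\Var N_n\ \sim\ \frac4\pi\Big(1-\frac2\pi\Big)\log n,\quad n\to\infty,
\end{equation}
and that $N_n$ is asymptotically normal. Nguyen and Vu \cite{NV} and Do and Nguyen \cite{DN} extended these results to coefficients of polynomial growth. They compare the polynomial with a Gaussian one and again need a moment of order greater than two. To the best of our knowledge, asymptotic normality has remained open without such a moment, even for centered $\xi$ with finite variance and for Cauchy $\xi$. We prove it for every law with a finite moment of some positive order. No centering, symmetry or regularity of the tails is required.

Our starting point comes from Iksanov's work on renewal shot noise \cite{Iks}. There an integral of a response function against a counting process is integrated by parts. Pathwise estimates and functional limit theorems for the counting process then pass directly to the shot noise, in the Gaussian and stable cases alike. Now $P_n(\pm e^{-s})$ is the integral of the response function $e^{-sy}$ against the walk with steps $(\pm1)^k\xi_k$, so the same device applies. We use it first to transfer maximal inequalities, which hold for every law of $\xi$, and in Section \ref{ext} to transfer a functional limit theorem. No comparison with a Gaussian polynomial is needed.

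Several other tools have a history. Splitting $N_n$ into weakly dependent pieces goes back to Maslova and is also used in \cite{NV}. Bounding the number of real roots through the corners of a Newton polygon is an idea of S\"oze \cite{So1}. Nearly double roots are excluded for a similar purpose in \cite{NNV}, and the lacunary argument in Lemma \ref{lac} is as in \cite{TV}. Two ingredients appear to be new. The first is an anti-concentration bound on a random scale (Lemma \ref{anti}). The second gives the lower bound for the variance: inserting one extra coefficient changes the number of roots by an {\it odd} amount, and insertions at distant places act almost additively.

\begin{thm}\label{main}
Assume that $\E|\xi|^\gamma<\infty$ for some $\gamma>0$.

\noindent (A1) There are constants $0<c<C<\infty$ such that, for all large $n$,
$$c\log n\le \E N_n\le C\log n\qquad\text{and}\qquad c\log n\le\Var N_n\le C\log n.$$

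\noindent (A2) With $\Phi$ the standard normal distribution function, for every $\delta>0$,
$$\sup_{y\in\mathbb R}\Big|\PP\Big\{\frac{N_n-\E N_n}{\sqrt{\Var N_n}}\le y\Big\}-\Phi(y)\Big|=O\big((\log n)^{-1/2+\delta}\big),\quad n\to\infty.$$
\end{thm}

\begin{rem}
The exponent $1/2$ cannot be improved, because an integer-valued variable with variance $O(\log n)$ has an atom of mass at least $c(\log n)^{-1/2}$. By the example in \cite{Zap}, both lower bounds in (A1) and the statement (A2) need some restriction on the tails. We do not claim that ours is necessary. The upper bound for $\E N_n$ is S\"oze's and is included for completeness.
\end{rem}

Here is the plan. Section \ref{parts} records the integration by parts bounds and fixes notation. Section \ref{prop} studies the number of roots at a given distance from $\pm1$. Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{ext} extends \eqref{mas} to domains of attraction. The auxiliary lemmas, whose proofs use only Section \ref{parts}, are in the Appendix.

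\section{Bounding a power sum via integration by parts}\label{parts}

We may assume that $\gamma\le1$. We write $\|\cdot\|_p$, $p\geq1$, for the $L^p$ norm of a random variable. Positive constants $c$ and $C$ may change from line to line and depend only on $p$ and the law of $\xi$.

Let $I=\{k_1,\ldots,k_2-1\}$ be a block of consecutive nonnegative integers. For real numbers $a_k$ put
$$A(y):=\sum_{k\in I,\ k<y}a_k,\qquad [a_k]_I:=\max_y|A(y)|.$$
For continuously differentiable $\varphi$,
\begin{equation}\label{ibp}
\sum_{k\in I}a_k\varphi(k)=A(k_2)\varphi(k_2)-\int_{k_1}^{k_2}A(y)\varphi'(y)\,{\rm d}y.
\end{equation}
Suppose that $k_1=wK$ and $|I|\le 2K$, and let $G(z):=\sum_{k\in I}a_ke^{-zk/K}$. Taking $\varphi(y)=e^{-zy/K}$ and then $\varphi(y)=(y/K)e^{-zy/K}$ gives, for complex $|z|\le4$,
\begin{equation}\label{abel}
|G(z)|\le Ce^{-w\re z}[a_k]_I,\qquad |G'(z)|\le C(w+1)e^{-w\re z}[a_k]_I.
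\end{equation}

We measure partial sums by the usual truncation function (see \cite{Pru}):
$$Q(v):=\PP\{|\xi|>v\}+v^{-2}\E[\xi^2;|\xi|\le v],\qquad b(t):=\inf\{v\ge1:Q(v)\le1/t\},\quad t>0.$$
The function $Q$ is continuous and nonincreasing, and $Q(1)v^{-2}\le Q(v)\le v^{-\gamma}\E|\xi|^\gamma$ for $v\ge1$. Hence $b$ is nondecreasing, $b(t)=1$ for $t\le1$, and
\begin{equation}\label{b}
c\sqrt t\le b(t)\le Ct^{1/\gamma},\quad t\ge1.
\end{equation}
Also $Q(b(t))\le1/t$, with equality for large $t$. The function $b$ can be very irregular. Its irregularity near $2^j$ is measured by
$$\Lambda_j:=1\vee\sup_{m\in\mathbb N}\frac1m\log\frac{b(2^{j+m})}{b(2^{j-m})}.$$
Lemma \ref{lam} shows that $\Lambda_j\le C(j+1)$, and that $\Lambda_j$ is bounded for most $j$.

From now on $R$ and $K$ denote integers with
\begin{equation}\label{RK}
R\ge R_0,\qquad K\ge R^{60},
\end{equation}
where $R_0$ is a large constant depending on the law of $\xi$, and $\eps\in\{1,-1\}$. We set
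$$\beta:=b(K/R),\qquad \mu:=\E[\xi;|\xi|\le\beta],\qquad B_I:=\beta\vee\max_{k\in I}|\xi_k|,$$
and $D:=\beta\vee K|\mu|$ if $\eps=1$, $D:=\beta$ if $\eps=-1$. Since $Q(\beta)=R/K$,
\begin{equation}\label{tr}
\PP\{|\xi|>\beta\}\le R/K,\qquad \E[\xi^2;|\xi|\le\beta]\le\beta^2R/K,\qquad|\mu|\le\beta\sqrt{R/K}.
\end{equation}

\section{Properties of the local root counts}\label{prop}

The series $f(x):=\sum_{k\ge0}\xi_kx^k$ converges a.s.\ for $|x|<1$. Any random series with the law of $f$ will be called a {\it Kac series}. For $g$ analytic in the unit disc, let $Z_0(g)$ be the number of its roots in $[-1/e,1/e]$. For $j\ge1$, let $Z_j(g)$ be the number of its real roots $x$ with
$$2^{-j}\le-\log|x|<2^{1-j}.$$
We abbreviate $Z_j:=Z_j(f)$.

Call a real function $H\in C^1[1,2]$ {\it $\theta$-stable} if
$$|H(u)|+|H'(u)|\ge\theta\ \text{ for } u\in[1,2],\qquad |H(1)|\ge\theta,\qquad|H(2)|\ge\theta.$$
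The norm in $C^1[1,2]$ is $\sup(|H|+|H'|)$.

\medskip
\noindent (P1) {\it For $j\ge0$, $\|Z_j\|_p\le C(j+1)$. For large $n$ the same bound holds for $Z_j(P_n)$ whenever $2^j\le n/\log^2n$, and $\|N_n\|_p\le C\log^2n$.}

\smallskip
For $j\ge1$, apply Lemma \ref{an}(a) to $z\mapsto f(\pm e^{-z})$ on the disc with center $3\cdot2^{-j-1}$ and radius $2^{-j}$. The maximum modulus is at most $U:=\sum_k|\xi_k|\exp(-k2^{-j-1})$. As $\gamma\le1$, we have $\E U^\gamma\le C2^j$, so $\|\log^+U\|_p\le C(j+1)$. By Lemma \ref{lac}, the negative part of the logarithm of the modulus at the center has an exponential tail, uniformly in $j$. This proves the first bound. For $j=0$ use the disc in the $x$-plane with center $e^{-3}$ and radius $0.9$.

For $P_n$ and $2^j\le n/\log^2n$, Lemma \ref{lac} is available for $m\le(\log^2n)/6$. So the same argument works outside an event of probability $C\exp(-c\log^2n)$, and on that event we bound the count by $n$.

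Let $s:=2^{-j}$ for the largest such $j$. The roots with $0\le-\log|x|<s$ are handled in the same way, using the disc $|z-s|\le2s$. On it $|e^{-zk}|\le\exp(2\log^2n)$ for $k\le n$, so their number has $L^p$ norm at most $C\log^2n$. Summation bounds the number of roots in $[-1,1]$. The other roots are reciprocals of roots of the Kac polynomial $x^nP_n(1/x)$.

\medskip
\noindent (P2) {\it Let $K\le T\le RK$ and $H(z):=\sum_{k<T}\eps^k\xi_ke^{-zk/K}$. With probability at least $1-C/R$, the function $H$ is $R^{-16}D$-stable and has at most $C\log^3R$ zeros in $[1,2]$. If $T<2K$, the last bound holds for $[0,2]$.}

\smallskip
Put $W:=\lfloor T/K\rfloor\le R$. Split $\{0,\ldots,T-1\}$ into blocks $I_0,\ldots,I_{W-1}$, where $I_w$ starts at $wK$. The last block has length in $[K,2K)$, and the others have length $K$. Define the random envelopes
$$M_0(u):=\max_{w<W}B_{I_w}e^{-wu},\qquad M(u):=D\vee M_0(u).$$
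Then $M_0\ge\beta$, and $\log M$ is convex and piecewise linear with slopes in $\{0,-1,\ldots,-R\}$. Let $\mathcal G$ be the grid of mesh $R^{-10}$ in $[1,2]$, endpoints included. Each of the following events has probability at least $1-C/R$:
\begin{itemize}
\item[(i)] $[\eps^k(\xi_k-\mu)]_{I_w}\le7RB_{I_w}$ for all $w<W$;
\item[(ii)] $|H(u)|>R^{-13}M_0(u)$ for all $u\in\mathcal G$;
\item[(iii)] the set $\Gamma$ of corners of $\log M$ in $(0,\infty)$ has at most $C\log R$ points.
\end{itemize}
For (i) use Lemma \ref{max}(a). For (ii), fix $u$ and $w$ and condition on the coefficients outside $I_w$. Lemma \ref{anti} gives $\PP\{|H(u)|\le R^{-13}B_{I_w}e^{-wu}\}\le CR^{-12}$, and there are at most $2R^{11}$ pairs $(u,w)$.

For (iii), note that an index attaining the maximum in $M_0(u)$, $u>0$, is a strict record time of $(B_{I_w})$. Apart from the last one, these variables are i.i.d. Breaking ties at random, we bound their number of strict records by a sum $\rho$ of independent Bernoulli variables with means $1,1/2,\ldots,1/(W-1)$. Since $\E2^\rho=W\le R$, we have $\PP\{\rho>2\log_2R\}\le1/R$.

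Assume (i)--(iii). The rest of the argument is deterministic. Let $\Omega:=\{|z|\le4,\ \re z\ge1/2\}$, or $\Omega:=\{|z|\le4\}$ if $T<2K$. Write $H=H_1+H_2$, where $H_2(z):=\mu\sum_{k<T}\eps^ke^{-zk/K}$. By (i) and \eqref{abel}, $|H_1(z)|\le CR^2M_0(\re z)$ on $\Omega$. Summing the geometric progression gives $|H_2|\le CD$ there. Thus
\begin{equation}\label{up}
|H(z)|\le CR^2M(\re z),\quad z\in\Omega.
\end{equation}
We claim that
\begin{equation}\label{low}
|H(u)|\ge cR^{-15}M(u),\quad u\in\mathcal G.
\end{equation}
Let $C_1$ be a large constant. If $D\le C_1R^2M_0(u)$, then \eqref{low} follows from (ii). Otherwise $\eps=1$ and $M(u)=D=K|\mu|$. In that case $|H_2(u)|\ge e^{-2}D$ and $|H_1(u)|\le CD/C_1$, and \eqref{low} follows again.

Over a distance $1/R$ the function $M$ changes by a factor of at most $e$. So \eqref{up} and Cauchy's estimate give $|H''|\le CR^4M$ on $[1,2]$. Suppose that $|H(v)|+|H'(v)|<R^{-16}M(v)$ for some $v\in[1,2]$. At the nearest grid point $u$, Taylor's formula yields
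$$|H(u)|\le C(R^{-16}+R^4R^{-20})M(u).$$
This contradicts \eqref{low} when $R_0$ is large. Since $M\ge D$ and $1,2\in\mathcal G$, the function $H$ is $R^{-16}D$-stable.

To count the zeros, put $r(u):=\frac12\wedge\big(R^{-1}\vee{\rm dist}(u,\Gamma)\big)$ and let $u\in\mathcal G$. If $r(u)>1/R$, then $\log M$ is linear on $[u-r(u),u+r(u)]$, with slope $-w$, say. If $r(u)=1/R$, put $w:=0$. In both cases \eqref{up} gives
$$|H(z)e^{w(z-u)}|\le CR^2M(u),\qquad |z-u|\le r(u).$$
By \eqref{low} and Lemma \ref{an}(a), $H$ has at most $C\log R$ zeros within distance $r(u)/2$ of $u$.

Start from $u_0:=1$, and let $u_{i+1}$ be the largest grid point not exceeding $u_i+r(u_i)/2$, until $2$ is reached. Each step but the last has length at least $r(u_i)/4$, and $r\le3r(u_i)/2$ along it. The number of steps is therefore at most
$$1+6\int_1^2\frac{{\rm d}u}{r(u)}\le C(1+|\Gamma|)\log R\le C\log^2R.$$
This gives the bound $C\log^3R$. If $T<2K$, then $M$ is constant, and we apply Lemma \ref{an}(a) once, on the disc $|z-1|\le2$.

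\medskip
\noindent (P3) {\it Let $K=2^j$. Let $g(x)=x^dg_0(x)$, where $d\in\{0,1\}$ and $g_0$ is a Kac series or a Kac polynomial, which may depend on $f$ in any way. Suppose that $f$ and $g$ have the same coefficients in all degrees from $[KR^{-40},RK)$. Then, with probability at least $1-C\Lambda_j^2/R$, the following hold:
\begin{itemize}
\item $Z_j(f)=Z_j(g)\le C\log^3R$;
\item $fg>0$ at the four points $\pm e^{-1/K}$, $\pm e^{-2/K}$;
\item for both values of $\eps$, the function $u\mapsto f(\eps e^{-u/K})$ is $\frac12R^{-16}\beta$-stable.
\end{itemize}}

We may assume that $R\ge\Lambda_j^2$. Fix $\eps$, substitute $x=\eps e^{-u/K}$, and let $H$ be as in (P2) with $T=RK$. By Lemma \ref{max}(b) and \eqref{abel}, with probability at least $1-C/R$ the terms of $f$ of degree below $KR^{-40}$ have a sum of $C^1[1,2]$ norm at most $CR^{-18}D$.

Next apply Lemma \ref{max}(c) and \eqref{abel} to the blocks $[wK,(w+1)K)$, $w\ge R$. With probability at least $1-C/R$, the terms of $f$ of degree at least $RK$ have a sum of norm at most
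\begin{equation}\label{tail}
CRD\sum_{w\ge R}(w+1)e^{-w/2}\le CR^2e^{-R/2}D.
\end{equation}
The same two bounds hold for $g$. Hence both $f$ and $g$ are within $\frac12R^{-16}D$ of $H$ in $C^1[1,2]$. Now use (P2) and Lemma \ref{an}(b).

\medskip
\noindent (P4) {\it For $j\ge1$,
\begin{equation}\label{mom}
\|Z_j\|_p\le C(1+\log\Lambda_j)^3.
\end{equation}
Let $m\ge0$ be an integer, $d\in\{0,1\}$, and $g_0$ a Kac series. If $f$ and $x^dg_0$ have the same coefficients in all degrees from $[2^{j-m},2^{j+m})$, then
\begin{equation}\label{loc}
\|Z_j(f)-Z_j(g_0)\|_p\le C\Lambda_j^{1/4}2^{-c(m\wedge j)}.
\end{equation}
The right-hand side also bounds $\|Z_j-Z_j^{(m)}\|_p$, where
$$Z_j^{(m)}:=\E\big[Z_j\,\big|\,\xi_k,\ 2^{j-m}\le k<2^{j+m}\big].$$}

Bounded values of $j$ are covered by (P1). By (P3) with $g=f$,
$$\PP\{Z_j>C\log^3R\}\le C\Lambda_j^2/R,\qquad R_0\le R\le R_1:=\lfloor2^{j/60}\rfloor.$$
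Integrating this bound proves \eqref{mom} for $Z_j\wedge C\log^3R_1$. By H\"older's inequality and (P1), the remainder has $L^p$ norm at most $C(j+1)(\Lambda_j^2/R_1)^{1/(2p)}\le C$.

For \eqref{loc} take $R:=2^{\lfloor(m\wedge j)/60\rfloor}$. If $R<R_0$, then \eqref{mom} suffices. Otherwise (P3) shows that the two counts differ with probability at most $1\wedge C\Lambda_j^2/R\le(C\Lambda_j^2/R)^{1/8}$, and we use H\"older's inequality and \eqref{mom}. Finally, let $g_0$ be obtained from $f$ by resampling all coefficients with degrees outside $[2^{j-m},2^{j+m})$. Then $Z_j^{(m)}=\E[Z_j(g_0)\mid f]$, so the last claim follows from Jensen's inequality.

\section{Proof of Theorem \ref{main}}\label{proof}

Let $n$ be large and set
$$\ell:=\lceil(\log\log n)^2\rceil,\qquad J:=\lfloor\log_2n\rfloor-\ell,\qquad X(g):=\sum_{\ell<j\le J}Z_j(g),\qquad X:=X(f).$$
Note that $2^{-c\ell}$ decays faster than every power of $J$.

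\medskip
\noindent{\sc Step 1: reduction to power series.} Let $f$ and $\widetilde f$ be independent Kac series with coefficients $\xi_k$ and $\widetilde\xi_k$. Realize $P_n$ by taking its coefficient of degree $k$ to be $\xi_k$ for $k\le n/2$ and $\widetilde\xi_{n-k}$ for $k>n/2$. We show that
\begin{equation}\label{red}
\|N_n-X(f)-X(\widetilde f)\|_p\le C\ell^4.
\end{equation}

Consider the roots of $P_n$ in $[-1,1]$. By (P1), the scales $j\le\ell$ contribute at most $C\ell^2$ in $L^p$. For $\ell<j\le J$, apply (P3) with $R=2^{\lfloor\ell/60\rfloor}$ and $g=P_n$. It gives $X(P_n)=X(f)$ outside an event of probability $C2^{-c\ell}$.

For $J<j\le\lfloor\log_2(n+1)\rfloor$, apply (P2) to $P_n$ with $K=2^j$, $T=n+1$ and $R=2^\ell$. For the last of these $j$ we have $T<2K$, so all remaining roots, including $\pm1$, are covered. Their number is at most $C\ell^4$ outside an event of probability $C2^{-c\ell}$.

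The same argument applies to $x^nP_n(1/x)$ and $\widetilde f$. On the exceptional events we use H\"older's inequality and the bound $\|N_n\|_{2p}+\|X\|_{2p}\le CJ^2$ from (P1). This proves \eqref{red}. Hence (A1) follows once we show that $\E X$ and $\Var X$ are of order $J$.

\medskip
\noindent{\sc Step 2: upper bounds.} Let $\ell<i\le j\le J$ and $m:=\lfloor(j-i)/2\rfloor$. Then $Z_i^{(m)}$ and $Z_j^{(m)}$ are independent. By (P4),
\begin{equation}\label{cov}
|\Cov(Z_i,Z_j)|\le C(\Lambda_i\Lambda_j)^{1/4}\big(2^{-c(j-i)}+2^{-c\ell}\big).
\end{equation}
We have $(\Lambda_i\Lambda_j)^{1/4}\le\Lambda_i^{1/2}+\Lambda_j^{1/2}$, and $\sum_{j\le J}\Lambda_j^{1/2}\le CJ$ by Lemma \ref{lam}. Therefore $\Var X\le CJ$. Similarly, \eqref{mom} gives $\E X\le CJ$.

\medskip
\noindent{\sc Step 3: lower bounds.} By Lemma \ref{lam}, there is a constant $C_2$ such that at least $J/3$ integers $i\in[2\ell+1,J-\ell-1]$ satisfy $\Lambda_i\le C_2$. Let $L$ be a large integer, to be fixed below. Among these $i$ choose a set $\mathcal I$ with gaps exceeding $2L$ and $|\mathcal I|\ge J/(6L+3)$.

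Take further independent copies $\xi_i^\ast$, $i\in\mathcal I$, of $\xi$. For $\eta\in\{0,1\}^{\mathcal I}$, insert $\xi_i^\ast$ into the sequence $\xi_0,\xi_1,\ldots$ just before $\xi_{2^i}$, for each $i$ with $\eta_i=1$. Let $f_\eta$ be the power series whose coefficients are the resulting sequence. For each fixed $\eta$ it is a Kac series.

Let $\eta^0$ and $\eta^1$ be obtained from $\eta$ by setting its $i$th coordinate to $0$ and to $1$. For a function $h$ of $\eta$ put $\Delta_ih(\eta):=h(\eta^1)-h(\eta^0)$. We apply this to $X(\eta):=X(f_\eta)$ and $Z_j(\eta):=Z_j(f_\eta)$. The coefficients of $f_{\eta^1}$ agree
\begin{equation}\label{agree}
\text{with those of $f_{\eta^0}$ in degrees }<2^i,\qquad\text{with those of $xf_{\eta^0}$ in degrees }\ge2^{i+1}.
\end{equation}

We first show that, uniformly in $i$ and $\eta$,
\begin{equation}\label{odd}
\PP\{\Delta_iX(\eta)\text{ is odd}\}\to1,\quad n\to\infty.
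\end{equation}
Put $x_1:=\exp(-2^{-\ell})$ and $x_2:=\exp(-2^{-J})$, so that $X$ counts the roots with $x_1<|x|\le x_2$. In view of \eqref{agree}, (P3) applies with $R=2^{\lfloor\ell/60\rfloor}$ at $j=\ell+1$ (with $d=0$) and at $j=J$ (with $d=1$). So, with probability tending to one, the product $f_{\eta^0}f_{\eta^1}$ is positive at $x_1$, $x_2$ and $-x_1$, and negative at $-x_2$. It then has an even number of roots in $[x_1,x_2]$ and an odd number in $[-x_2,-x_1]$. This proves \eqref{odd}.

Next we show that $\Delta_iX$ hardly depends on $\eta$. By Lemma \ref{lam}, $\Lambda_j\le C_2(1+|i-j|)$. Hence \eqref{agree} and \eqref{loc} give
\begin{equation}\label{del}
\|\Delta_iZ_j(\eta)\|_2\le C2^{-c|i-j|}+C2^{-c\ell},\qquad \ell<j\le J,
\end{equation}
with constants independent of $L$ and $\eta$. For $i'\in\mathcal I\setminus\{i\}$, the second difference $\Delta_{i'}\Delta_iZ_j$ can be estimated by using \eqref{del} for either $i$ or $i'$. Using whichever is farther from $j$ and summing over $j$, we get
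$$\|\Delta_{i'}\Delta_iX(\eta)\|_2\le C2^{-c|i-i'|}+CJ2^{-c\ell}.$$
Changing the coordinates of $\eta$ to $0$ one at a time now yields
$$\|\Delta_iX(\eta)-\Delta_iX(0)\|_2\le C2^{-cL}+CJ^22^{-c\ell}\le1/4,$$
provided that $L$ is fixed large enough and $n$ is large. By \eqref{odd}, $\|\Delta_iX(0)\|_2\ge3/4$. Writing $\langle\cdot\rangle$ for the uniform average over $\eta$, we conclude that $\|\langle\Delta_iX\rangle\|_2\ge1/2$.

The functions $2\eta_i-1$ are orthonormal and centered for $\langle\cdot\rangle$, and $\langle(2\eta_i-1)X(\eta)\rangle=\frac12\langle\Delta_iX\rangle$. Each $X(\eta)$ has the law of $X$. By Bessel's inequality,
$$\Var X=\E\big\langle(X(\eta)-\E X)^2\big\rangle\ge\frac14\sum_{i\in\mathcal I}\|\langle\Delta_iX\rangle\|_2^2\ge\frac{|\mathcal I|}{16}\ge cJ.$$

For the mean, with $j$ ranging over $(\ell,J]$,
$$\PP\{\Delta_iX(0)\ne0\}\le2\sum_{|j-i|\le L}\E Z_j+\sum_{|j-i|>L}\|\Delta_iZ_j(0)\|_1.$$
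For large $L$ and $n$, the left-hand side is at least $3/4$ by \eqref{odd}, and the last sum is at most $1/4$ by \eqref{del}. The intervals $[i-L,i+L]$, $i\in\mathcal I$, are disjoint, so $\E X\ge|\mathcal I|/4$. This establishes (A1).

\medskip
\noindent{\sc Step 4: normal approximation.} We use the following case of Theorem 2.6 in \cite{CS}. If $U_1,U_2,\ldots$ is a finite $m$-dependent sequence of centered variables whose sum has variance one, then the distribution function of the sum differs from $\Phi$ by at most an absolute constant times $(m+1)^2\sum_k\E|U_k|^3$.

Let $V$ be the sum of the variables $Z_j^{(\ell)}$, $\ell<j\le J$, and of their counterparts for $\widetilde f$. These at most $2J$ summands form a $2\ell$-dependent sequence. By \eqref{mom}, their $L^3$ norms are at most $C\log^3J$. By \eqref{red} and (P4), $\|N_n-V\|_p\le C\ell^4$ for every $p$. In particular, the means of $N_n$ and $V$ differ by $O(\ell^4)$, as do their standard deviations, and $\Var V\ge cJ$. Therefore
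$$\sup_y\Big|\PP\{V\le y\}-\Phi\Big(\frac{y-\E V}{\sqrt{\Var V}}\Big)\Big|\le C\ell^2J^{-1/2}\log^9J.$$
Markov's inequality with large $p$ gives $\PP\{|N_n-V|>J^\delta\}\le1/J$ for large $n$. Thus
$$\PP\{V\le y-J^\delta\}-1/J\le\PP\{N_n\le y\}\le\PP\{V\le y+J^\delta\}+1/J.$$
A normal distribution function with variance at least $cJ$ changes by $O(J^{\delta-1/2})$ when its mean and standard deviation are changed by $O(J^\delta)$. This gives (A2). \qed

\section{Extension of Maslova's variance formula to domains of attraction}\label{ext}

Suppose now that $(\xi_0+\ldots+\xi_{n-1}-d_n)/c_n$ converges in distribution to $S(1)$, where $c_n>0$ and $S$ is a nondegenerate $\alpha$-stable L\'evy process, $\alpha\in(0,2]$. We consider two cases:
$$\text{(B1)}\quad d_n=0\ \text{ for all }n;\qquad\qquad\text{(B2)}\quad|d_n|/c_n\to\infty.$$
For $\alpha\ne1$ these cover the whole domain of attraction. Indeed, (B1) can be arranged if $\alpha<1$, or if $\alpha>1$ and $\E\xi=0$, while (B2) holds if $\alpha>1$ and $\E\xi\neq0$. For $\alpha=1$, every symmetric law in the domain of attraction falls under (B1).

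Let $S_1$ and $S_2$ be independent copies of $S$, and put
$$Y_\pm(u):=u\int_0^\infty\big(S_1(y/2)\pm S_2(y/2)\big)e^{-uy}\,{\rm d}y,\quad u>0.$$
In case (B1), let $\zeta_m$ be the total number of zeros of $Y_+$ and $Y_-$ in $[2^{-m},2^{1-m})$. In case (B2), count only the zeros of $Y_-$.

\begin{thm}\label{var}
In cases (B1) and (B2), $\Var N_n\sim\sigma^2\log n$ as $n\to\infty$, where
$$\sigma^2:=\frac2{\log2}\Big(\Var\zeta_0+2\sum_{m\ge1}\Cov(\zeta_0,\zeta_m)\Big)\in(0,\infty).$$
If $\alpha=2$, then $\sigma^2=\frac4\pi(1-\frac2\pi)$ when $\E\xi=0$, and $\sigma^2=\frac2\pi(1-\frac2\pi)$ when $\E\xi\ne0$. In particular, \eqref{mas} holds for every centered nondegenerate law with finite variance.
\end{thm}

\begin{proof}
We use the following standard facts on domains of attraction (Chapter XVII in \cite{Fel}). Moments of order below $\alpha$ are finite. The function $b$ is regularly varying with index $1/\alpha$, and $b(n)/c_n$ has a finite positive limit. Finally,
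$$d_n=n\E[\xi;|\xi|\le b(n)]+O(c_n).$$
It follows that $\sup_j\Lambda_j<\infty$ and $d_n/n=o(c_n)$. Also, by \eqref{tr},
\begin{equation}\label{drift}
K|\mu|\le|d_K|+CRc_K.
\end{equation}

Let $K=2^j\to\infty$. Consider the two sums of $(\xi_k-d_K/K)/c_K$, over even and over odd $k<Ky$. By Skorohod's theorem (Theorem 4.5.3 in \cite{Whi}), their right-continuous versions converge in the $J_1$ topology to the independent processes $S_1(y/2)$ and $S_2(y/2)$.

Fix $R$. By \eqref{ibp}, the function $\sum_{k<RK}\eps^k\xi_ke^{-uk/K}$ is the image of the path $A(y)=\sum_{k<Ky}\eps^k\xi_k$ under the linear map
$$A\ \mapsto\ \Big(A(R)e^{-uR}+u\int_0^RA(y)e^{-uy}\,{\rm d}y\Big)_{u>0}.$$
At paths continuous at $R$, this map takes $J_1$ convergence to $C^1$ convergence on compact sets. The omitted terms are controlled, as $R\to\infty$, by \eqref{tail} and \eqref{drift}, applied at each of the scales $K,2K,\ldots,2^mK$. The continuous mapping theorem therefore gives the following limits in $C^1[2^{-m},2]$. In case (B1), the two functions $f(\pm e^{-u/K})/c_K$ converge jointly in distribution to $Y_\pm(u)$. In case (B2), $f(-e^{-u/K})/c_K$ converges to $Y_-(u)$, while $f(e^{-u/K})/d_K$ converges to $1/u$, which has no zeros.

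The set of $\theta$-stable functions is closed. By the last assertion of (P3) and the regular variation of $b$, each of the limits $Y_\pm$ that occurs is $cR^{-16-1/\alpha}$-stable with probability at least $1-C/R$. As $R$ is arbitrary, it is a.s.\ $\theta$-stable for some $\theta>0$. The same holds on the other dyadic intervals after rescaling. By Lemma \ref{an}(b), $(Z_j,Z_{j+m})$ converges in distribution to $(\zeta_0,\zeta_m)$.

By \eqref{mom} the covariances converge as well. Hence \eqref{cov} and dominated convergence give
$$\frac{\Var X}{J}\ \to\ \Var\zeta_0+2\sum_{m\ge1}\Cov(\zeta_0,\zeta_m).$$
The asymptotics of $\Var N_n$ now follows from \eqref{red}, and $\sigma^2>0$ by Theorem \ref{main}.

Let $\alpha=2$. If $\E\xi=0$, the sequence $(\zeta_m)$ has the same law as for standard normal coefficients. So $\sigma^2$ is the constant in \eqref{mas}. For a centered Brownian motion $S$, the processes $Y_+$ and $Y_-$ are independent and identically distributed. If $\E\xi\neq0$, only $Y_-$ contributes, and the constant is halved.
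\end{proof}

\section{Appendix}

\subsection{Probabilistic tools}

In the first two lemmas \eqref{RK} is assumed and the notation of Section \ref{parts} is used.

\begin{lemma}\label{max}
Let $I$ be a block of consecutive integers.

\noindent (a) If $|I|\le2K$, then $\PP\{[\eps^k(\xi_k-\mu)]_I>7RB_I\}\le Ce^{-cR}$.

\noindent (b) If $|I|\le2KR^{-40}$, then $\PP\{[\eps^k\xi_k]_I>3R^{-18}D\}\le CR^{-3}$.

\noindent (c) If $|I|\le K=2^j$ and $w\ge R\ge\Lambda_j^2$, then $\PP\{[\eps^k\xi_k]_I>3Re^{w/2}D\}\le4\cdot2^{-\sqrt w/2}$.
\end{lemma}

\begin{proof}
Put $\bar\xi_k:=\xi_k1_{\{|\xi_k|\le\beta\}}-\mu$. These variables are centered and bounded by $2\beta$. By \eqref{tr}, they have variance at most $\beta^2R/K$.

(a) By the maximal form of Bernstein's inequality, $[\eps^k\bar\xi_k]_I\le R\beta$ outside an event of probability $2e^{-cR}$. The number of $k\in I$ with $|\xi_k|>\beta$ is binomial with mean at most $2R$. It exceeds $6R$ with probability at most $e^{-cR}$, and each such $k$ contributes at most $B_I$.

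(b) With probability at least $1-2R^{-39}$, no $|\xi_k|$ with $k\in I$ exceeds $\beta$. By Kolmogorov's inequality, $[\eps^k\bar\xi_k]_I\le R^{-18}\beta$ with probability at least $1-2R^{-3}$. Finally, $[\eps^k\mu]_I\le2R^{-40}D$ if $\eps=1$, and $[\eps^k\mu]_I\le|\mu|\le R^{-29}\beta$ if $\eps=-1$.

(c) Put $m:=\lfloor\sqrt w/2\rfloor$, $\beta':=b(K2^m)$ and $\mu':=\E[\xi;|\xi|\le\beta']$. Then $2^m\ge R$ and $m\Lambda_j\le w/2$, so
$$\beta\le\beta'\le e^{m\Lambda_j}b(K2^{-m})\le e^{w/2}\beta.$$
Since $KQ(\beta')\le2^{-m}$, truncation at $\beta'$ and Kolmogorov's inequality give $[\eps^k(\xi_k-\mu')]_I\le\beta'$ with probability at least $1-2\cdot2^{-m}$. Moreover, $|\mu'-\mu|\le\beta'\PP\{|\xi|>\beta\}\le\beta'R/K$. Hence $[\eps^k\mu']_I\le R\beta'+D$, and the claim follows.
\end{proof}

\begin{lemma}\label{anti}
Let $I=\{0,\ldots,T-1\}$ with $K\le T<2K$, and let $x=\eps e^{-u/K}$ with $u\in[1,2]$. Then
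$$\sup_{z\in\mathbb R}\PP\Big\{\Big|\sum_{k\in I}\xi_kx^k-z\Big|\le R^{-13}B_I\Big\}\le CR^{-12}.$$
\end{lemma}

\begin{proof}
Put $\tau:=R^{-13}$ and $U:=\sum_{k\in I}\xi_kx^k-z$. Let $\xi'$ be a copy of $\xi$ independent of everything else. Fix $C_0$ with $\PP\{|\xi|\le C_0\}\ge1/2$. By \eqref{b} and \eqref{RK}, $C_0/\beta\le\tau$.

We first treat the event $\{B_I>\beta\}$, using the random position of a large coefficient. For $k\in I$,
$$\PP\{|\xi_k|>\beta,\ |U|\le\tau|\xi_k|\}=\PP\{|\xi'|>\beta,\ |U-\xi_kx^k+\xi'x^k|\le\tau|\xi'|\}.$$
The event on the right is independent of $\xi_k$. Intersecting it with $\{|\xi_k|\le C_0\}$ shows that its probability is at most
$$2\PP\{|\xi'|>\beta,\ |U/\xi'+x^k|\le2\tau\}.$$
The points $x^k$, $k\in I$, are at least $c/K$ apart. So at most $CK\tau$ of them lie within $2\tau$ of $-U/\xi'$. Summing over $k$ and using \eqref{tr}, we obtain
$$\PP\{B_I>\beta,\ |U|\le\tau B_I\}\le CK\tau\,\PP\{|\xi|>\beta\}\le CR\tau.$$

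It remains to bound $\PP\{B_I=\beta,\ |U|\le\tau\beta\}$. If $\PP\{|\xi|>\beta\}\ge R/(2K)$, then $\PP\{B_I=\beta\}\le e^{-R/2}$, which suffices. Otherwise $Q(\beta)=R/K$ gives $v:=\E[\xi^2;|\xi|\le\beta]\ge\beta^2R/(2K)$. Put
$$\widetilde v:=\E[(\xi-\xi')^2;\ |\xi|\le\beta,\ |\xi'|\le\beta].$$
Since $\xi$ is nondegenerate and $\beta$ is large, $\widetilde v\ge c$. Restricting to $|\xi'|\le C_0$ and $|\xi|\ge2C_0$ shows that $\widetilde v\ge(v-4C_0^2)/8$. Together these bounds give $\widetilde v\ge cv\ge c\beta^2R/K$.

We next claim that
\begin{equation}\label{cos}
\frac1K\sum_{k<K}\big(1-\cos(ae^{-uk/K})\big)\ge c(a^2\wedge1),\qquad|a|\le2/\tau.
\end{equation}
For $|a|\le1$ this holds term by term. For $|a|\ge1$, the left-hand side is within $2|a|/K\le4R^{-47}$ of $\int_0^1(1-\cos(ae^{-uy}))\,{\rm d}y$. This integral is positive and continuous in $(a,u)$, and tends to $1$ as $|a|\to\infty$, uniformly in $u\in[1,2]$. So it is bounded away from zero, and \eqref{cos} follows.

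For real $t$ we have $|\E e^{{\rm i}t\xi}|\le\exp\big(-\frac12\E[1-\cos t(\xi-\xi')]\big)$. For $|t|\le1/(\tau\beta)$, apply \eqref{cos} with $a=t(\xi-\xi')$ on the event $\{|\xi|\le\beta,\ |\xi'|\le\beta\}$. On this event
$$a^2\wedge1\ge\frac{(\xi-\xi')^2}{4\beta^2}\,(t^2\beta^2\wedge1).$$
It follows that $|\E e^{{\rm i}tU}|\le\exp(-cR(t^2\beta^2\wedge1))$. Esseen's concentration inequality (Lemma 1.16 in \cite{Pet}) now yields
$$\PP\{|U|\le\tau\beta\}\le C\tau\beta\int_{|t|\le1/(\tau\beta)}|\E e^{{\rm i}tU}|\,{\rm d}t\le C\tau+Ce^{-cR},$$
which is at most $CR^{-12}$.
\end{proof}

\begin{lemma}\label{lac}
Let $0<s\le3$, $m\in\mathbb N$ and $6m/s\le n\le\infty$, with $P_\infty:=f$. Then
$$\PP\{|P_n(\pm e^{-s})|<ce^{-6m}\}\le e^{-cm}.$$
\end{lemma}

\begin{proof}
Choose $r>0$ such that $q:=\PP\{r\le|\xi-\xi'|\le2r\}>0$, where $\xi'$ is an independent copy of $\xi$. Put $k_i:=i\lceil3/s\rceil\le n$ for $1\le i\le m$. Generate each $\xi_{k_i}$ by drawing two independent copies of $\xi$ and choosing one of them with a fair coin. Call $i$ good if the distance between the two copies lies in $[r,2r]$.

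Condition on everything except the coins at the good indices. The ratio of consecutive weights $e^{-sk_i}$ lies in $[e^{-6},e^{-3}]$. So different outcomes of these coins give values of $P_n(\pm e^{-s})$ whose distance is at least
$$re^{-6m}\Big(1-2\sum_{l\ge1}e^{-3l}\Big)\ge\frac r2e^{-6m}.$$
At most one outcome therefore has modulus below $re^{-6m}/4$. Averaging over the set of good indices gives the bound $(1-q/2)^m$.
\end{proof}

\subsection{Analytic tools}

\begin{lemma}\label{lam}
For $i,j\ge0$ we have $\Lambda_j\le C(j+1)$ and $\Lambda_j\le\Lambda_i(1+|i-j|)$. For $J\ge1$ and $\lambda\ge1$,
$$\#\{1\le j\le J:\Lambda_j>\lambda\}\le CJ/\lambda,\qquad\sum_{j=1}^J\Lambda_j^{1/2}\le CJ.$$
\end{lemma}

\begin{proof}
The sequence $a(k):=\log b(2^k)$ is nondecreasing and vanishes for $k\le0$. By \eqref{b}, $a(k)\le Ck$ for $k\ge1$. This gives the first bound. With $d:=|i-j|$, the second follows from
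$$a(j+m)-a(j-m)\le a(i+m+d)-a(i-m-d)\le\Lambda_i(m+d).$$

For $j\le J$, the terms with $m\ge J$ in the definition of $\Lambda_j$ are at most $C$. The other terms are at most three times the Hardy--Littlewood maximal function, at $j$, of the sequence $(a(k)-a(k-1))1_{\{1\le k\le2J\}}$. This sequence is nonnegative and has sum $a(2J)\le CJ$. The weak type $(1,1)$ inequality gives the third bound. The fourth follows from the third by integration in $\lambda$.
\end{proof}

\begin{lemma}\label{an}
(a) Let $G$ be analytic on the disc $|z-z_0|\le r$, with $G(z_0)\ne0$. Then $G$ has at most $\log_2(\max|G|/|G(z_0)|)$ zeros in $|z-z_0|\le r/2$.

\noindent (b) Let $H$ be $\theta$-stable with $\theta>0$, and let the real function $G$ be within $\theta/2$ of $H$ in $C^1[1,2]$. Then $G$ is $\theta/2$-stable. It has the same signs as $H$ at $1$ and $2$, and the same number of zeros in $[1,2]$.
\end{lemma}

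\begin{proof}
Part (a) is a consequence of Jensen's formula. For (b), note that $H+t(G-H)$ is $\theta/2$-stable for every $t\in[0,1]$. Its zeros are therefore simple and avoid the endpoints. By the implicit function theorem and compactness, their number is locally constant in $t$, hence constant.
\end{proof}

\end{document}
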